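\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\WD}{\mathcal{W}}
\newcommand{\AWD}{\mathcal{AW}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Minimax Rates for Adapted Empirical Measures on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
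We determine how well the law of an $\R^d$-valued process with $T$ time steps can be estimated in adapted Wasserstein distance from $N$ independent paths, when it has Lipschitz kernels and a finite moment of order $q>1$. The minimax expected error has exact order $((\log N)^\kappa/N)^{1/(d(T-1)+s)}$, where $s$ is the largest of the three numbers $d$, $2$, $q/(q-1)$, and $\kappa+1$ counts how many of them equal $s$. This rate is attained by an adapted empirical measure on an explicit non-uniform grid, whose size can be selected without knowing $q$. No further moment condition on the kernels is needed. We also find the optimal dependence on the confidence level, which gives exponential deviation bounds under polynomial moments, and we characterize the grid sizes for which almost sure convergence holds for all integrable laws.
\end{abstract}

\section{Introduction}\label{sec:intro}

A model fitted to observations is useful when the quantities computed from it are close to their true values. For expectations of Lipschitz functions, this error is measured by the Wasserstein distance, under which the empirical measure is well understood \cite{FG15}. Optimal stopping, hedging and utility maximization depend also on how information is revealed over time. Their values are controlled by the adapted Wasserstein distance \cite{PP12,BBBE20}, and under this distance the empirical measure is in general inconsistent \cite{PP16}.

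Backhoff, Bartl, Beiglb\"ock and Wiesel \cite{BBBW22} restore consistency on a cube by rounding the observed paths to a grid. Acciaio and Hou \cite{AH24} extend this adapted empirical measure to $\R^d$. They prove almost sure convergence for every integrable law, and the estimate
\begin{equation}\label{eq:AH}
\E\big[\AWD(\mu,\bar\mu^N)\big]\le CN^{-\frac{1}{\calD(d)T}}+CN^{-\frac{p-1}{pT}},
\end{equation}
where $\calD(d)=d+1$ for $d\le2$ and $\calD(d)=d$ otherwise. Besides Lipschitz kernels, \eqref{eq:AH} requires a uniform bound on the $p$-th moments of the recentred and rescaled kernels, and a sufficiently high moment of $\mu$. This leaves open which of these assumptions are needed, and how the best possible rate depends on the tails.

In this paper we assume only Lipschitz kernels and one moment of order $q>1$. Our main contribution is the minimax rate for all $d$, $T$ and $q$, including the logarithmic factors. For heavy tails the exponent is $1/(d(T-1)+q/(q-1))$, so the tail index is paid for once, whereas \eqref{eq:AH} pays for it at every time step. The upper bound is attained by an adapted empirical measure with a data-driven grid size. The lower bound holds for all estimators.

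The second contribution concerns deviations. We determine the minimax error at confidence level $1-\delta$ up to constants. In particular, a moment of any order $q>1$ suffices for the optimal rate to hold outside an event whose probability is exponentially small in a power of $N$. For sub-Gaussian laws we obtain Gaussian concentration, also on the uniform grid, with no condition on the noise of the kernels. Finally, we give a necessary and sufficient condition on the grid size for almost sure convergence.

The upper bounds rest on one inequality, Lemma~\ref{lem:helper}. It bounds the adapted Wasserstein error by a deterministic rounding error plus a seminorm of an average of i.i.d.\ terms. The conditional moments then enter only through a sum over the cells of the grid, which H\"older's inequality controls by a single moment of $\mu$.

\medskip
\noindent{\bf Organization of the paper.}
Earlier work is discussed next. Section~\ref{sec:results} defines the estimators and states the results, and Section~\ref{sec:prep} collects the tools common to the proofs. The expected error is treated in Section~\ref{sec:moment}, the deviations in Section~\ref{sec:conc}, the lower bounds in Section~\ref{sec:lower}, and almost sure convergence in Section~\ref{sec:as}.

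\subsection{Related literature.}

\subsubsection*{Estimation under Wasserstein distance.}
Rates for the empirical measure under moment conditions are proved in \cite{DSS13,FG15,DM19} by decomposing the space into shells, a method that we also use. Minimax bounds appear in \cite{SP18}. The logarithm in dimension two goes back to \cite{AKT84}; see \cite{BL21} for general laws on the square. At the critical moment, Tran \cite{Tra26} obtains a $\sqrt{\log n/n}$ bound for sliced distances, which corresponds to the case $d=1$, $q=2$ of Lemma~\ref{lem:wass}.

Conditional laws are estimated in integrated Wasserstein distance in \cite{DMP23,BCJ24,PMK26}. The closest of these works is by Park, Moon and Kim \cite{PMK26}. They find the exact minimax rates on cubes, including the logarithm for two-dimensional responses. Their rates for Lipschitz kernels and covariates of dimension $d(T-1)$ are the ones in the first column of Table~\ref{tab:rates}, and we do not claim these expressions as new. Their lower bound, like ours, repeats a hard unconditional problem in many cells. Their model is compact, so it does not contain the other two columns.

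\subsubsection*{Estimation under adapted Wasserstein distance.}
On a cube, \cite{BBBW22} gives the rates $N^{-1/(T+1)}$, $N^{-1/(2T)}\log N$ and $N^{-1/(dT)}$ for $d=1$, $d=2$ and $d\ge3$, and leaves optimality open for $d\le2$. The reference results on $\R^d$ are those of \cite{AH24}. Mirmominov and Wiesel \cite{MW25} extend both works to mixing observations and recover their rates in the independent case. Smoothed estimators are studied in \cite{PP16,Hou24}, smoothed distances in \cite{LPW25}, and laws with smooth densities in \cite{AHP25}.

\subsubsection*{Tools from quantization and robust statistics.}
Coarsening the grid away from the origin is proposed in \cite{AH24}. Our grid is a compander \cite{Ben48}, and its error bound is of the type found by Pierce \cite{Pie70}. Truncation at a level depending on the confidence, and the matching two-point lower bound, come from mean estimation \cite{BCL13,DLLO16}. We select the grid size by comparing two halves of the sample, as in the maximum discrepancy penalty of \cite{BBL02}. The martingale argument for concentration is due to Yurinskii \cite{Yur74}; see \cite{DF15} for its use with $\WD$.

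\section{Settings and main results}\label{sec:results}

Fix $d\ge1$ and $T\ge2$. We write $|\cdot|$ for the Euclidean norm on $\R^d$, $x_{1:t}=(x_1,\dots,x_t)\in\R^{dt}$, and $\|x_{1:t}\|=|x_1|+\dots+|x_t|$. For a probability measure $\mu$ we set
\[
M_q(\mu)=\int\|x\|^q\mu(dx),\qquad \mathcal E_{\alpha,\gamma}(\mu)=\int e^{\gamma\|x\|^\alpha}\mu(dx).
\]
The set of laws with $M_1<\infty$ is $\calP_1$, and $\WD$ is the first order Wasserstein distance. If $X\sim\mu\in\calP_1(\R^{dT})$, then $\mu_{1:t}$ is the law of $X_{1:t}$, and the kernel $\mu_{x_{1:t}}$ is the law of $X_{t+1}$ given $X_{1:t}=x_{1:t}$.

\begin{definition}[Adapted Wasserstein distance]
A coupling $\pi$ of $\mu,\eta\in\calP_1(\R^{dT})$ is \emph{bi-causal} if, for $t=1,\dots,T-1$, its kernel $\pi_{x_{1:t},y_{1:t}}$ is $\pi$-a.s.\ a coupling of $\mu_{x_{1:t}}$ and $\eta_{y_{1:t}}$. The distance $\AWD(\mu,\eta)$ is the infimum of $\int\|x-y\|\,d\pi$ over such couplings.
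\end{definition}

This is a metric \cite{PP12,BBBE20}, and $\WD\le\AWD$. We say that $\mu$ has \emph{$L$-Lipschitz kernels} if each map $x_{1:t}\mapsto\mu_{x_{1:t}}$ has a version that is $L$-Lipschitz from $\R^{dt}$ to $(\calP_1(\R^d),\WD)$. We then always use this version.

\subsection{Adapted empirical measures}

Let $(X^{(n)})_{n\in\N}$ be i.i.d.\ with law $\mu$. An \emph{estimator} is a Borel function of $X^{(1)},\dots,X^{(N)}$ with values in $\calP_1(\R^{dT})$. A map $\varphi\colon\R\to\R$ acts on vectors and paths coordinate by coordinate.

\begin{definition}[Uniform adapted empirical measure \cite{BBBW22,AH24}]
For $m\in\N$, let $\hat\varphi_m(u)=(\lfloor mu\rfloor+\frac12)/m$ and
\[
\hat\mu^N_m=\frac1N\sum_{n=1}^N\delta_{\hat\varphi_m(X^{(n)})}.
\]
\end{definition}

\begin{definition}[Companded adapted empirical measure]
For $m\in\N$ and $R\in[1,\infty]$, consider the grid
\[
\big\{\pm(e^{m/j}-e):j=1,\dots,m\big\}\cap[-R,R].
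\]
Let $\tilde\varphi_{m,R}(u)$ be the grid point closest to $u$ among those between $0$ and $u$, and let
\[
\tilde\mu^N_{m,R}=\frac1N\sum_{n=1}^N\delta_{\tilde\varphi_{m,R}(X^{(n)})}.
\]
\end{definition}

The second grid has fewer than $2m$ points on the whole line, and its spacing near the origin is of order $1/m$.

\subsection{Main results}

Throughout, we let
\[
k=d(T-1),\qquad D=d\vee2,\qquad \ell(u)=1\vee\log u,
\]
and $p'=p/(p-1)$ denotes the exponent conjugate to $p>1$. We begin with consistency, which \cite[Theorem 2.7]{AH24} establishes for $m_N=\lceil N^{1/(dT)}\rceil$. The proof is in Section~\ref{sec:as}.

\begin{theorem}[Almost sure convergence]\label{thm:as}
Let $m_N\in\N$ and $R_N\to\infty$, and let $\bar\mu^N=\hat\mu^N_{m_N}$ or $\bar\mu^N=\tilde\mu^N_{m_N,R_N}$. Then $\AWD(\mu,\bar\mu^N)\to0$ a.s.\ for every $\mu\in\calP_1(\R^{dT})$ if and only if $m_N\to\infty$ and $m_N^k/N\to0$.
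\end{theorem}

All quantitative results are stated in the following setting.

\begin{setting}\label{setting}
Let $q>1$ and $L,M>0$. Let $\calM$ be the set of laws on $\R^{dT}$ with $L$-Lipschitz kernels and $q$-th moment at most $M$, and let $\mu\in\calM$.
\end{setting}

Let $s=\max\{d,2,q'\}$, and let $\kappa+1\in\{1,2,3\}$ be the number of entries of $(d,2,q')$ that equal $s$. We define
\[
r_N=\Big(\frac{\ell(N)^\kappa}{N}\Big)^{\frac1{k+s}}\in(0,1],\qquad q_*=\frac{k+D}{D-1}.
\]
Unless stated otherwise, constants depend only on $d,T,q,L,M$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc}
 & $q'<D$ & $q'=D$ & $q'>D$\\ \hline
$d=1$ & $N^{-1/(T+1)}$ & $(\log N/N)^{1/(T+1)}$ & $N^{-1/(T-1+q')}$\\
$d=2$ & $(\log N/N)^{1/(2T)}$ & $(\log^2N/N)^{1/(2T)}$ & $N^{-1/(2T-2+q')}$\\
$d\ge3$ & $N^{-1/(dT)}$ & $(\log N/N)^{1/(dT)}$ & $N^{-1/(dT-d+q')}$
\end{tabular}
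\caption{The minimax rate $r_N$, for $N\ge3$.}\label{tab:rates}
\end{table}

The main upper bound is proved in Section~\ref{sec:moment}.

\begin{theorem}[Moment estimate]\label{thm:moment}
Assume Setting~\ref{setting}. There is $C>0$ such that the following hold for all $N\in\N$.
\begin{enumerate}[(i)]
\item If $m=\lceil1/r_N\rceil$ and $r_N^{-1/(q-1)}\le R\le\infty$, then
\[
\E\big[\AWD(\mu,\tilde\mu^N_{m,R})\big]\le Cr_N.
\]
\item The same bound holds for $\tilde\mu^N_{\mathbf m,\infty}$, where $\mathbf m$ is computed from the sample by the rule \eqref{eq:rule}, which does not involve $q$, $L$ or $M$.
\item If $q>q_*$, the same bound holds for $\hat\mu^N_m$ with $m=\lceil1/r_N\rceil$.
\end{enumerate}
\end{theorem}

For the deviations, which are treated in Section~\ref{sec:conc}, we set
\[
\beta=2\vee q',\qquad r_{N,\delta}=r_N\vee\Big(\frac{\log(1/\delta)}{N}\Big)^{1/\beta},\qquad e^{-N}\le\delta<1.
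\]

\begin{theorem}[Concentration inequality I]\label{thm:conc1}
Assume Setting~\ref{setting}. There is $C>0$ such that, for all $N\in\N$, $\varepsilon\in[r_N,1]$ and $x\ge0$, the choice $m=\lceil1/\varepsilon\rceil$, $R=\varepsilon^{-1/(q-1)}$ gives
\[
\P\big[\AWD(\mu,\tilde\mu^N_{m,R})\ge C(\varepsilon+x)\big]\le\exp(-N\varepsilon^{\beta-1}x).
\]
In particular, for $\varepsilon=r_{N,\delta}$ we have $\P[\AWD(\mu,\tilde\mu^N_{m,R})\ge2Cr_{N,\delta}]\le\delta$.
\end{theorem}

\begin{theorem}[Concentration inequality II]\label{thm:conc2}
Assume Setting~\ref{setting} with $q>q_*$, and $\mathcal E_{\alpha,\gamma}(\mu)<\infty$ for some $\alpha\ge1$, $\gamma>0$. Let $\bar\mu^N$ be the estimator in Theorem~\ref{thm:moment}(i) or (iii). There are $c,C>0$, depending also on $\alpha,\gamma,\mathcal E_{\alpha,\gamma}(\mu)$, such that for all $N\in\N$,
\[
\P\big[\AWD(\mu,\bar\mu^N)\ge Cr_N+x\big]\le
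\begin{cases}e^{-cNx^2},&0\le x\le1,\\ e^{-cNx^\alpha},&x>1.\end{cases}
\]
\end{theorem}

The last theorem shows that $r_N$ and $r_{N,\delta}$ cannot be improved, and that the threshold $q_*$ cannot be lowered. It is proved in Section~\ref{sec:lower}.

\begin{theorem}[Lower bounds]\label{thm:lower}
Assume Setting~\ref{setting}. There are $c,\delta_0>0$ such that the following hold for all $N\in\N$.
\begin{enumerate}[(i)]
\item Every estimator $\eta_N$ satisfies
\[
\sup_{\mu\in\calM}\E\big[\AWD(\mu,\eta_N)\big]\ge cr_N,\qquad
\sup_{\mu\in\calM}\P\big[\AWD(\mu,\eta_N)\ge cr_{N,\delta}\big]>\delta
\]
for all $\delta\in[e^{-N},\delta_0]$. If $q'<D$, the first bound also holds with $\calM$ replaced by the laws on $[0,1]^{dT}$ with $L$-Lipschitz kernels.
\item For every $m\in\N$,
\[
\sup_{\mu\in\calM}\E\big[\AWD(\mu,\hat\mu^N_m)\big]\ge cN^{-\frac{1}{q'(k+1)}}.
\]
If $q<q_*$, the right-hand side exceeds $r_N$ in order by a power of $N$.
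\end{enumerate}
\end{theorem}

\begin{remark}[Comparison of the expected errors]
The estimate \eqref{eq:AH} is \cite[Theorem 2.16]{AH24}. Both of its settings imply Setting~\ref{setting}, with $q'<\calD(d)\vee p'$. Hence $k+s\le(\calD(d)\vee p')T$. The inequality is strict unless $d\ge3$ and $p'\le d$, and in that case $r_N=N^{-1/(dT)}$. So Theorem~\ref{thm:moment}(i) and (ii) need weaker assumptions than \eqref{eq:AH}, and gain a power of $N$ except when \eqref{eq:AH} is already optimal. It is remarked in \cite{AH24} that $\calD(2)$ may be replaced by any number larger than $2$; the same comparison then applies. On the cube, our results show that the rate of \cite{BBBW22} is optimal for $d=1$, and that for $d=2$ the factor $\log N$ becomes $(\log N)^{1/(2T)}$.
\end{remark}

\begin{remark}[Comparison of the deviations]
Since $Nr_N^\beta\ge N^{k/(k+s)}$, Theorem~\ref{thm:conc1} with $\varepsilon=r_N$ gives
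\[
\P\big[\AWD(\mu,\tilde\mu^N_{m,R})\ge2Cu\,r_N\big]\le\exp\big(-uN^{k/(k+s)}\big),\qquad u\ge1.
\]
At $u$ times its own rate, \cite[Theorem 2.17]{AH24} gives a bound of order $u^{-p+\epsilon}$, which does not decay with $N$, and it requires $p,q>2$. The Gaussian bound in \cite[Theorem 2.19]{AH24} requires $\alpha\ge2$ and kernels whose noise has bounded scale and uniform exponential moments. When the scale grows with order $r>0$, the bound there for the uniform grid is $CN\exp(-c(\sqrt Nx)^{1/(r+1)})$. For $\alpha\ge2$, Theorem~\ref{thm:conc2} gives $e^{-cNx^2}$ in all these cases.
\end{remark}

\begin{remark}
The estimator in Theorem~\ref{thm:conc1} uses the value of $q$. We do not decide whether the uniform grid attains $r_N$ at $q=q_*$.
\end{remark}

\section{Notations and preparatory lemmas}\label{sec:prep}

We write $\lambda(f)=\int f\,d\lambda$, and $\lambda^n$ for the empirical measure of $n$ independent samples from $\lambda$. For $t=0$, the space $\R^{dt}$ is a single point of norm zero, and the kernel of a law is its first marginal.

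The letter $\varphi$ stands for $\hat\varphi_m$ or $\tilde\varphi_{m,R}$, and we set
\[
\Lambda=\varphi(\R^d),\qquad \nu=\varphi_\#\mu,\qquad b=\int\|x-\varphi(x)\|\,\mu(dx).
\]
The corresponding adapted empirical measure $\bar\mu^N$ is then the ordinary empirical measure $\nu^N$. For a law $\eta$ on the countable set $\Lambda^T$ and $g\in\Lambda^t$, we write $\eta(g)=\eta_{1:t}(\{g\})$. The kernel $\eta_g$ is taken to be $\delta_0$ if $\eta(g)=0$.

Let $\calF_t$ be the set of functions $f\colon\Lambda^t\times\R^d\to\R$ such that, for each $g\in\Lambda^t$, the function $f_g=f(g,\cdot)$ is $1$-Lipschitz and $|f_g(0)|\le1+\|g\|$. For signed measures $\zeta$ on $\Lambda^T$ with finite first moment, we define the seminorm
\[
\|\zeta\|_*=\sum_{t=0}^{T-1}\sup_{f\in\calF_t}\int f(y_{1:t},y_{t+1})\,\zeta(dy),\qquad\text{and we let}\qquad S_N=\|\nu^N-\nu\|_*.
\]
Note that
\begin{equation}\label{eq:envelope}
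\|\delta_y\|_*\le T(1+\|y\|).
\end{equation}
\emph{Convention:} The constants $c,C>0$ may change between occurrences. They never depend on sample sizes or on $m,R,\varepsilon,\delta,x$.

\subsection{Preparatory lemmas}

We first estimate the rounding error.

\begin{lemma}\label{lem:grid}
For both grids, $\|\varphi(x)\|\le\|x\|+dT$, and $b\to0$ as $m,R\to\infty$ whenever $\mu\in\calP_1(\R^{dT})$. For the uniform grid, $b\le C/m$. For the companded grid, under Setting~\ref{setting}, $b\le C(1/m+R^{1-q})$.
\end{lemma}

\begin{proof}
The uniform case follows from $|u-\hat\varphi_m(u)|\le1/(2m)$. The function $\psi(u)=1-1/\log(e+u)$ is increasing and concave from $[0,\infty)$ onto $[0,1)$, and it maps $e^{m/j}-e$ to $1-j/m$. For $u\ge0$ and $v=\tilde\varphi_{m,\infty}(u)$ we thus have $\psi'(u)(u-v)\le\psi(u)-\psi(v)\le1/m$. Since $\tilde\varphi_{m,R}(u)=\tilde\varphi_{m,\infty}(u\wedge R)$ for $u\ge0$, symmetry gives
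\begin{equation}\label{eq:round}
|u-\tilde\varphi_{m,R}(u)|\le\frac{(e+|u|)\log^2(e+|u|)}{m}+(|u|-R)_+,\qquad u\in\R.
\end{equation}
The right-hand side is at most $C(1+|u|^q)/m+|u|^qR^{1-q}$, which proves the bound on $b$. Both $|\tilde\varphi_{m,R}(u)|$ and $|u-\tilde\varphi_{m,R}(u)|$ are at most $|u|$. This gives the remaining claims, by dominated convergence.
\end{proof}

The next lemma is the basis of all upper bounds. Its first step follows \cite[Lemma 3.1]{BBBW22}. Its second step replaces the random kernels by a linear functional of $\bar\mu^N-\nu$.

\begin{lemma}\label{lem:helper}
Let $\mu\in\calP_1(\R^{dT})$, and let $A_t=\AWD(\mu_{1:t},\bar\mu^N_{1:t})$, with $A_0=0$.
\begin{enumerate}[(i)]
\item Let $0\le t<T$, and let $x\mapsto\sigma_x$ be an $L$-Lipschitz map from $\R^{dt}$ to $\calP_1(\R^d)$. With $\epsilon_\sigma=\int\WD(\mu_x,\sigma_x)\,\mu_{1:t}(dx)$ and $K_\sigma=1+L+M_1(\sigma_0)$, we have
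\[
A_{t+1}\le(1+L)(A_t+b)+2\epsilon_\sigma+K_\sigma S_N.
\]
\item Under Setting~\ref{setting}, $\AWD(\mu,\bar\mu^N)\le C(b+S_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} Write $\eta=\bar\mu^N$. Take a bi-causal coupling $\pi(dx,dg)$ of $\mu_{1:t}$ and $\eta_{1:t}$. Extend it by a measurable family of optimal couplings of $\mu_x$ and $\eta_g$ (see \cite[Corollary 5.22]{Vil09}). The extension is bi-causal, and
\[
\WD(\mu_x,\eta_g)\le\WD(\mu_x,\sigma_x)+L\|x-g\|+\WD(\sigma_g,\eta_g).
\]
Integrating and minimizing over $\pi$, we get
\begin{equation}\label{eq:recursion}
A_{t+1}\le(1+L)A_t+\epsilon_\sigma+\sum_{g\in\Lambda^t}\eta(g)\WD(\sigma_g,\eta_g).
\end{equation}

\textbf{Step 2:} By Kantorovich--Rubinstein duality, for each $g$ there is a $1$-Lipschitz function $h_g$ with $\sigma_g(h_g)=0$ and $\eta_g(h_g)=\WD(\sigma_g,\eta_g)$. Then
\[
|h_g(0)|\le M_1(\sigma_g)\le M_1(\sigma_0)+L\|g\|.
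\]
So $h(g,z)=h_g(z)$ satisfies $h/K_\sigma\in\calF_t$, and the sum in \eqref{eq:recursion} equals $\eta(h)\le K_\sigma S_N+\nu(h)$. Moreover,
\begin{align*}
\nu(h)&=\int h_{\varphi(x_{1:t})}(\varphi(x_{t+1}))\,\mu(dx)\le b+\int\mu_x(h_{\varphi(x)})\,\mu_{1:t}(dx)\\
&\le b+\int\WD(\mu_x,\sigma_{\varphi(x)})\,\mu_{1:t}(dx)\le b+\epsilon_\sigma+Lb.
\end{align*}
This proves (i).

\textbf{Step 3:} For (ii), take $\sigma_x=\mu_x$, so that $\epsilon_\sigma=0$. Integrating $M_1(\sigma_0)\le M_1(\mu_x)+L\|x\|$ against $\mu_{1:t}$ gives $M_1(\sigma_0)\le(1+L)M^{1/q}$. It remains to iterate (i) over $t$.
\end{proof}

For the lower bounds we need an inequality in the opposite direction.

\begin{lemma}\label{lem:reverse}
Let $\mu,\eta\in\calP_1(\R^{dT})$, where $\mu$ has $L$-Lipschitz kernels. Then
\[
\int_{\R^k}\WD(\mu_y,\eta_y)\,\eta_{1:T-1}(dy)\le(1+L)\AWD(\mu,\eta).
\]
\end{lemma}

\begin{proof}
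Let $\pi$ be bi-causal. For almost all pairs of histories $x,y\in\R^k$,
\[
\WD(\mu_y,\eta_y)\le L\|x-y\|+\WD(\mu_x,\eta_y)\le L\|x-y\|+\int|x_T-y_T|\,\pi_{x,y}(dx_T,dy_T).
\]
Integrate and minimize over $\pi$.
\end{proof}

The last lemma is Yurinskii's martingale argument \cite{Yur74}.

\begin{lemma}\label{lem:mart}
Let $Z_1,\dots,Z_N$ be i.i.d., let $F\ge0$ with $\E F(Z_1)<\infty$, and put $\xi=F(Z_1)+\E F(Z_1)$. Let $S$ be a measurable function of $(Z_1,\dots,Z_N)$ that changes by at most $(F(z)+F(z'))/N$ when one argument is changed from $z$ to $z'$.
\begin{enumerate}[(i)]
\item For $p\in(1,2]$, $\|S-\E S\|_{L^p}\le C_pN^{-1/p'}\|\xi\|_{L^p}$.
\item For $\theta,x\ge0$ and $H(\theta)=\E[e^{\theta\xi}-1-\theta\xi]$,
\[
\P[S-\E S\ge x]\le e^{-N\theta x}(1+H(\theta))^N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The increments $\Delta_n=\E[S\mid Z_{1:n}]-\E[S\mid Z_{1:n-1}]$ satisfy $N|\Delta_n|\le F(Z_n)+\E F(Z_1)$. By Burkholder's inequality and $p\le2$, we have $\E|\sum_n\Delta_n|^p\le C_p\sum_n\E|\Delta_n|^p$, which gives (i). Since $e^u-1-u\le e^v-1-v$ for $|u|\le v$, we have $\E[e^{\theta N\Delta_n}\mid Z_{1:n-1}]\le1+H(\theta)$. Markov's inequality gives (ii).
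\end{proof}

By \eqref{eq:envelope}, the lemma applies to $S_N$ with $Z_n=X^{(n)}$ and
\begin{equation}\label{eq:F}
F(x)=T(1+\|\varphi(x)\|)\le C(1+\|x\|).
\end{equation}

\section{Moment estimate}\label{sec:moment}

In this section we prove Theorem~\ref{thm:moment}. In view of Lemma~\ref{lem:helper}, the task is to estimate $\E S_N$. For $u\ge1$ let
\[
\omega(u)=\begin{cases}u^{-1/D},&d\ne2,\\ (\ell(u)/u)^{1/2},&d=2,\end{cases}
\qquad
\rho(u)=\Big(\frac{\ell(u)^\kappa}{u}\Big)^{1/s}=
\begin{cases}\omega(u),&q'<D,\\ \omega(u)\ell(u)^{1/D},&q'=D,\\ u^{-1/q'},&q'>D.\end{cases}
\]
We use the following classical result on the cube.

\begin{theorem}[\cite{AKT84,FG15,BL21}]\label{thm:cube}
There are $c,C>0$, depending only on $d$, such that for all $n\in\N$ we have $\E\WD(\lambda,\lambda^n)\le C\omega(n)$ for every law $\lambda$ on $[0,1]^d$, and $\E\WD(\lambda,\lambda^n)\ge c\,\omega(n)$ for the uniform law.
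\end{theorem}

We also use that a binomial variable $B$ with parameters $(n,p)$ satisfies, for $a\ge2$,
\begin{equation}\label{eq:binom}
\E|B/n-p|\le\min\{2p,\sqrt{p/n}\}\le2\min\{p,\,n^{-1/a}p^{1-1/a}\}.
\end{equation}
The next lemma is a version of \cite[Theorem 1]{FG15}. We prove it because we need the critical cases with exact logarithms.

\begin{lemma}\label{lem:wass}
There is $C$, depending only on $d$ and $q$, such that $\E\WD(\lambda,\lambda^n)\le CM_q(\lambda)^{1/q}\rho(n)$ for all $\lambda\in\calP_1(\R^d)$ and $n\in\N$.
\end{lemma}

\begin{proof}
By scaling, assume $M_q(\lambda)=1$. Let $B_0=\{|z|\le1\}$ and $B_j=\{2^{j-1}<|z|\le2^j\}$ for $j\ge1$. Let $p_j=\lambda(B_j)$, so that $\sum_j2^{jq}p_j\le C$. Let $\lambda_j$ be $\lambda$ conditioned on $B_j$, and let $\lambda_j^{n_j}$ be the empirical measure of the $n_j$ samples in $B_j$. Testing against $1$-Lipschitz functions vanishing at $0$ gives
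\[
\WD(\lambda,\lambda^n)\le\sum_{j\ge0}\Big(\frac{n_j}{n}\WD(\lambda_j,\lambda_j^{n_j})+2^j\Big|\frac{n_j}n-p_j\Big|\Big),
\]
where the first term is zero if $n_j=0$.

Suppose that $a\ge2$ and $w\ge1$ satisfy $\omega(i)\le wi^{-1/a}$ for $1\le i\le n$. Condition on $n_j$, and use Theorem~\ref{thm:cube}, $\omega\le1$, Jensen's inequality and \eqref{eq:binom}. This bounds the mean of the $j$-th summand by $C2^j\min\{p_j,wn^{-1/a}p_j^{1-1/a}\}$. With $J=\lfloor q^{-1}\log_2n\rfloor$, we obtain
\begin{equation}\label{eq:shells}
\E\WD(\lambda,\lambda^n)\le Cwn^{-1/a}\sum_{j=0}^J2^jp_j^{1-1/a}+Cn^{-1/q'}.
\end{equation}
The last term is at most $C\rho(n)$.

If $q'\le D$, take $a=D$ and $w=n^{1/D}\omega(n)$. For $q'<D$, the sum in \eqref{eq:shells} is bounded, because $p_j\le C2^{-jq}$ and $q(1-1/D)>1$. For $q'=D$, it equals $\sum_{j\le J}(2^{jq}p_j)^{1/q}\le C(J+1)^{1/D}$ by H\"older's inequality.

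If $q'>D$, take $a\in(D,q')$ and $w=C$. Then $q(1-1/a)<1$, and the sum is at most $C2^{J(1-q+q/a)}\le Cn^{1/a-1/q'}$.
\end{proof}

We now sum over the cells of the grid.

\begin{lemma}\label{lem:cells}
Let $p>1$, $a\ge2$ and $w\ge1$ be such that $\E\WD(\lambda,\lambda^n)\le wM_p(\lambda)^{1/p}n^{-1/a}$ for all $\lambda\in\calP_1(\R^d)$ and $n\le N$. Then, with $u_g=1+\|g\|+M_p(\nu_g)^{1/p}$,
\[
\E S_N\le3wN^{-1/a}\sum_{t=0}^{T-1}\sum_{g\in\Lambda^t}\nu(g)^{1/a'}u_g.
\]
\end{lemma}

\begin{proof}
For $f\in\calF_t$ we have $|\nu_g(f_g)|\le u_g$. Therefore
\begin{align*}
(\nu^N-\nu)(f)&=\sum_g\nu^N(g)\big((\nu^N)_g-\nu_g\big)(f_g)+\sum_g\big(\nu^N(g)-\nu(g)\big)\nu_g(f_g)\\
&\le\sum_g\nu^N(g)\WD\big(\nu_g,(\nu^N)_g\big)+\sum_g|\nu^N(g)-\nu(g)|\,u_g.
\end{align*}
Given $N\nu^N(g)=n\ge1$, the kernel $(\nu^N)_g$ has the law of $(\nu_g)^n$. By Jensen's inequality, the $g$-th term of the first sum has mean at most $wu_gN^{-1/a}\nu(g)^{1/a'}$. For the second sum we use \eqref{eq:binom}.
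\end{proof}

\begin{lemma}\label{lem:mean}
Assume Setting~\ref{setting}. For the companded grid, and for the uniform grid if $q>q_*$,
\[
\E S_N\le C\Big(\frac{m^k\ell(N)^\kappa}{N}\Big)^{1/s}.
\]
\end{lemma}

\begin{proof}
(i) For the companded grid, Lemma~\ref{lem:wass} allows $p=q$, $a=s$ and $w=C\ell(N)^{\kappa/s}$ in Lemma~\ref{lem:cells}. The set $\Lambda^t$ has at most $(2m)^k$ elements, $s'\le q$, and $\sum_g\nu(g)u_g^q\le C(1+M_q(\nu))\le C$. By H\"older's inequality,
\[
\sum_{g\in\Lambda^t}\nu(g)^{1/s'}u_g\le(2m)^{k/s}\Big(\sum_g\nu(g)u_g^{s'}\Big)^{1/s'}\le Cm^{k/s}.
\]

(ii) For the uniform grid, note that $q_*=D'(1+k/D)$. Hence $q'<D$ and $s=D$, and we can choose $p>D'$ and $h>k$ with $p(1+h/D)\le q$. Lemma~\ref{lem:wass}, with $p$ in place of $q$, allows $a=D$ and $w=C\ell(N)^{\kappa/D}$. Let $v_g=(1+\|g\|)^{h/D}$. Since $h>k\ge dt$, we have $\sum_{g\in\Lambda^t}v_g^{-D}\le Cm^k$. Also,
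\[
\sum_g\nu(g)(u_gv_g)^p\le C\int(1+\|y\|)^{p(1+h/D)}\nu(dy)\le C.
\]
Thus
\[
\sum_g\nu(g)^{1/D'}u_g\le\Big(\sum_gv_g^{-D}\Big)^{1/D}\Big(\sum_g\nu(g)(u_gv_g)^{D'}\Big)^{1/D'}\le Cm^{k/D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
\textbf{Step 1:} Let $\varepsilon\in[r_N,1]$, $m=\lceil1/\varepsilon\rceil$ and $R\ge\varepsilon^{-1/(q-1)}$. Then $m\le2/r_N$, while $\ell(N)^\kappa/N=r_N^{k+s}$. For the grids covered by Lemma~\ref{lem:mean}, that lemma and Lemma~\ref{lem:grid} give
\begin{equation}\label{eq:balance}
b+\E S_N\le C\varepsilon.
\end{equation}
Taking $\varepsilon=r_N$ and applying Lemma~\ref{lem:helper}(ii) proves (i) and (iii).

\textbf{Step 2:} We define $\mathbf m$. For $N=1$ take $\mathbf m=1$; this case is covered by (i). For $N\ge2$, let $n=\lfloor N/2\rfloor$ and let $\mathcal I$ be the set of powers of two in $[1,2N]$. Write $\varphi_m=\tilde\varphi_{m,\infty}$, and $S_{N,m}$ for the corresponding $S_N$. Set
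\begin{equation}\label{eq:rule}
V_m=\Big\|\frac1n\sum_{i=1}^n\big(\delta_{\varphi_m(X^{(i)})}-\delta_{\varphi_m(X^{(n+i)})}\big)\Big\|_*,\qquad
\mathbf m=\operatorname*{arg\,min}_{m\in\mathcal I}\Big(\frac1m+V_m\Big),
\end{equation}
where ties are resolved in favour of the smallest $m$.

\textbf{Step 3:} We have
\[
\E S_{N,m}\le\E S_{n,m}\le\E V_m\le2\E S_{n,m}.
\]
The first inequality holds because $\nu^N$ is the average of the empirical measures of all subsamples of size $n$. The second is Jensen's inequality, and the third is the triangle inequality. Hence $S_{N,m}\le V_m+Q$ for all $m\in\mathcal I$, where
\[
Q=\sum_{m\in\mathcal I}\big(|S_{N,m}-\E S_{N,m}|+|V_m-\E V_m|\big).
\]
Lemma~\ref{lem:helper}(ii) holds for every realization of the sample and every $m$, so
\[
\AWD(\mu,\tilde\mu^N_{\mathbf m,\infty})\le C\Big(\frac1{\mathbf m}+V_{\mathbf m}+Q\Big)=C\min_{m\in\mathcal I}\Big(\frac1m+V_m\Big)+CQ.
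\]
There is $m\in\mathcal I$ with $1/r_N\le m\le2/r_N$. For this $m$, Lemma~\ref{lem:mean} gives $1/m+\E V_m\le Cr_N$. Finally, apply Lemma~\ref{lem:mart}(i) with $p=q\wedge2$ to $S_{N,m}$, and to $V_m$ with $2n$ variables and $2F$ in place of $F$. By \eqref{eq:F}, this gives $\E Q\le C\ell(N)N^{-1/\beta}$. As $\beta\le s<k+s$, we get $\E Q\le Cr_N$, which proves (ii).
\end{proof}

\section{Concentration inequalities}\label{sec:conc}

This section contains the proofs of Theorems~\ref{thm:conc1} and~\ref{thm:conc2}. By Lemma~\ref{lem:helper}(ii) and \eqref{eq:balance}, in both cases
\begin{equation}\label{eq:centre}
\AWD(\mu,\bar\mu^N)\le C\varepsilon+C(S_N-\E S_N)_+,
\end{equation}
with $\varepsilon=r_N$ for the second theorem. We apply Lemma~\ref{lem:mart}(ii) with $F$ from \eqref{eq:F}, and use that $H(\theta)\le\theta^2\E[\xi^2e^{\theta\xi}]$.

\begin{proof}[Proof of Theorem~\ref{thm:conc1}]
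The grid lies in $[-R,R]$, so $\xi\le CR$. Since $\E\xi^q\le C$, we get $\E\xi^2\le CR^{(2-q)_+}$. Take $\theta=\varepsilon^{\beta-1}$. If $q\ge2$, then $\theta=\varepsilon\le1/R$. If $q<2$, then $\theta=1/R$. In both cases $\theta R\le1$ and $\theta R^{(2-q)_+}=\varepsilon$. Hence $H(\theta)\le C_1\theta\varepsilon$ for some constant $C_1$, and
\[
\P[S_N-\E S_N\ge C_1\varepsilon+x]\le e^{-N\theta(C_1\varepsilon+x)+NH(\theta)}\le e^{-N\theta x}.
\]
With \eqref{eq:centre}, this is the first claim. The second follows by taking $x=\varepsilon=r_{N,\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc2}]
By \eqref{eq:F}, there are $\gamma_1,C_1>0$ with $\E e^{\gamma_1\xi^\alpha}\le C_1$, uniformly in the grid. For $\theta=\gamma_1(x/2)^{\alpha-1}$ we have $\theta\xi\le\theta x/2+\gamma_1\xi^\alpha$, as one sees by distinguishing $\xi\le x/2$ and $\xi>x/2$. So $1+H(\theta)\le C_1e^{\theta x/2}$, and there is $x_0\ge1$ such that
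\[
\P[S_N-\E S_N\ge x]\le\big(C_1e^{-\gamma_1(x/2)^\alpha}\big)^N\le e^{-cNx^\alpha},\qquad x\ge x_0.
\]
As $\alpha\ge1$, there are also $\theta_0,C_2>0$ with $H(\theta)\le C_2\theta^2$ for $\theta\le\theta_0$. For $x\le x_0$, the choice $\theta=x\min\{\theta_0/x_0,1/(2C_2)\}$ bounds the probability by $e^{-N\theta x/2}=e^{-cNx^2}$. We conclude by \eqref{eq:centre}, since rescaling $x$ and moving the threshold from $x_0$ to $1$ only changes $c$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Here we prove Theorem~\ref{thm:lower}. We first show that Lemma~\ref{lem:wass} is sharp for the empirical measure, then that it is sharp for all estimators. In the two lemmas, constants depend only on $d$ and $q$. We fix a unit vector $\mathbf e\in\R^d$.

\begin{lemma}\label{lem:hard}
For every $n\in\N$ there is a law $\lambda$ on $\R^d$ with
\[
M_q(\lambda)\le C,\qquad \E\WD(\lambda,\lambda^n)\ge c\rho(n),\qquad \E\big[\WD(\lambda,\lambda^n)^2\big]\le C\rho(n)^2.
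\]
If $q'<D$, we can take the uniform law on $[0,1]^d$.
\end{lemma}

\begin{proof}
It suffices to find $\lambda$ with the first two properties and support in $\{|z|\le Cn^{1/q}\}$. Indeed, then $M_2(\lambda)\le Cn^{(2-q)_+/q}$. Lemma~\ref{lem:mart}(i), with $F=|\cdot|$ and $p=2$, bounds the variance of $\WD(\lambda,\lambda^n)$ by $Cn^{-2/\beta}\le C\rho(n)^2$, and Lemma~\ref{lem:wass} bounds its mean.

(i) If $q'<D$, we use Theorem~\ref{thm:cube}. The uniform law also serves, for any $q$, when $n$ is below a fixed threshold.

(ii) If $q'>D$, let $\lambda=(1-\frac1{2n})\delta_0+\frac1{2n}\delta_{n^{1/q}\mathbf e}$. With probability at least $1/2$ we have $\lambda^n=\delta_0$, and then $\WD(\lambda,\lambda^n)=\frac12n^{-1/q'}$.

(iii) Let $q'=D$. Put $J=\lfloor(\log_4n)/(2q)\rfloor$ and $p_j=4^{-jq}/J$ for $1\le j\le J$. We may assume that $n$ is so large that $J\ge c\,\ell(n)$ and $np_j\ge\sqrt n/J\ge n^{1/4}\ge8$. Let $\lambda_j$ be uniform on $Q_j=4^j[1,2]^d$, and let
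\[
\lambda=\sum_{j=1}^Jp_j\lambda_j+\Big(1-\sum_{j=1}^Jp_j\Big)\delta_0.
\]
The moment and support conditions hold. Let $\lambda_j^{n_j}$ be the empirical measure of the $n_j$ samples in $Q_j$. Choose a $1$-Lipschitz function $f_j$ on $Q_j$ with $\lambda_j(f_j)=0$ and $\lambda_j^{n_j}(f_j)=\WD(\lambda_j,\lambda_j^{n_j})$, or $f_j=0$ if $n_j=0$. Then $|f_j|\le\sqrt d\,4^j$, and $Q_j$ is at distance at least $\sqrt d\,4^j/2$ from the origin and from each $Q_i$ with $i<j$. So the function equal to $f_j$ on $Q_j$ and to $0$ at the origin is $3$-Lipschitz, and extends to $\R^d$ with the same constant. By duality,
\[
3\WD(\lambda,\lambda^n)\ge\sum_{j=1}^J\frac{n_j}n\WD(\lambda_j,\lambda_j^{n_j}).
\]
Chebyshev's inequality gives $\P[n_j\ge np_j/2]\ge1/2$. Moreover, $u\mapsto u\omega(u)$ is increasing and $\ell(np_j/2)\ge c\,\ell(n)$. By Theorem~\ref{thm:cube} and $1-1/D=1/q$,
\[
\E\WD(\lambda,\lambda^n)\ge c\sum_{j=1}^J4^jp_j\,\omega(np_j/2)\ge c\,\omega(n)\sum_{j=1}^J4^jp_j^{1/q}=c\,\omega(n)J^{1/D}\ge c\rho(n).\qedhere
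\]
\end{proof}

Next, we let the unknown law be itself an empirical measure, and resample the atoms that were not observed. This is the device behind the no-free-lunch bounds of learning theory. We also have to keep the unknown law close to $\lambda$, in order to build Lipschitz kernels from it.

\begin{lemma}\label{lem:prior}
There are $B,c>0$ with the following property. For $n\in\N$ and $\lambda$ from Lemma~\ref{lem:hard}, there is a random law $\Gamma$ on the support of $\lambda$ such that:
\begin{enumerate}[(i)]
\item $\WD(\Gamma,\lambda)\le B\rho(n)$ and $M_q(\Gamma)\le B$.
\item If $Z=(Z_1,\dots,Z_n)$ is i.i.d.\ with law $\Gamma$ given $\Gamma$, and $U$ is independent of $(\Gamma,Z)$, then $\E\WD(\Gamma,\Psi(Z,U))\ge c\rho(n)$ for every measurable $\calP_1(\R^d)$-valued map $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_{2n}$ be i.i.d.\ with law $\lambda$, and let $\Gamma_0$ be their empirical measure. Let $E$ be the event that $\Gamma_0$ satisfies (i). By convexity, $\E\WD(\Gamma_0,\lambda)\le\E\WD(\lambda^n,\lambda)\le C\rho(n)$, and $\E M_q(\Gamma_0)\le C$. Hence $\P[E^c]\le C/B$. We give $\Gamma$ the law of $\Gamma_0$ conditioned on $E$.

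Let $I_1,\dots,I_n$ be i.i.d.\ uniform on $\{1,\dots,2n\}$, with $\zeta,I,U$ independent, and put $Z_j=\zeta_{I_j}$. Conditioned on $E$, the triple $(\Gamma_0,Z,U)$ has the law described in (ii). So it suffices to bound $\E[\one_E\WD(\Gamma_0,\Psi)]$ from below, where $\Psi=\Psi(Z,U)$.

Take the $n$ smallest indices outside $\{I_1,\dots,I_n\}$, and replace the corresponding $\zeta_i$ by fresh independent samples from $\lambda$. This defines $\zeta'$, and with it $\Gamma_0'$ and $E'$. The triples $(\zeta,I,U)$ and $(\zeta',I,U)$ have the same law and produce the same $Z$. By the triangle and Cauchy--Schwarz inequalities,
\begin{align*}
2\E[\one_E\WD(\Gamma_0,\Psi)]&\ge\E[\one_{E\cap E'}\WD(\Gamma_0,\Gamma_0')]\\
&\ge\E\WD(\Gamma_0,\Gamma_0')-\sqrt{2\P[E^c]}\;\|\WD(\Gamma_0,\Gamma_0')\|_{L^2}.
\end{align*}
By duality, $\WD$ depends only on the difference of its arguments. Thus $2\WD(\Gamma_0,\Gamma_0')$ has the law of the distance between two independent copies of $\lambda^n$. By Jensen's inequality and Lemma~\ref{lem:hard}, the last line is at least $(c-CB^{-1/2})\rho(n)$. We choose $B$ large.
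\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Dilating all paths by a factor $\tau>0$ preserves $L$, multiplies $\AWD$ by $\tau$, and multiplies $M_q$ by $\tau^q$. For (i) we may therefore assume that $M$ is larger than any given constant depending on $d,T,q$.

\textbf{Step 1:} We construct a random element of $\calM$. Let $m=\lceil1/r_N\rceil$ and $n=\lceil ANr_N^k\rceil$, with $A\ge2$ to be chosen. We have
\[
Nr_N^k=\ell(N)^\kappa r_N^{-s}\in[N^{s/(k+s)},N].
\]
Hence $c\,\ell(N)\le\ell(n)\le2\ell(2A)\ell(N)$, and
\[
cA^{-1}r_N^s\le\rho(n)^s\le4\ell(2A)^2A^{-1}r_N^s.
\]
As $m\le2/r_N$, we can fix $A$, independently of $N$, such that
\begin{equation}\label{eq:choice}
4mB\rho(n)\le L,\qquad \rho(n)\ge cr_N,\qquad n\ge2Nm^{-k}.
\end{equation}
Let $G=\{0,\frac1m,\dots,\frac{m-1}m\}^k$, and let $(\Gamma_g)_{g\in G}$ be independent copies of $\Gamma$ from Lemma~\ref{lem:prior}. Define
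\[
\boldsymbol\mu=m^{-k}\sum_{g\in G}\delta_g\otimes\Gamma_g.
\]
Its $q$-th moment is bounded by a constant depending on $d,T,q$. Its kernels at times $t\le T-2$ can be taken constant. A version of its last kernel is
\[
\boldsymbol\mu_x=\lambda+\sum_{g\in G}(1-2m\|x-g\|)_+(\Gamma_g-\lambda),\qquad x\in\R^k.
\]
At each $x$ at most one coefficient is nonzero, so this is a probability measure. For the same reason, duality gives $\WD(\boldsymbol\mu_x,\boldsymbol\mu_y)\le4mB\rho(n)\|x-y\|\le L\|x-y\|$. Thus $\boldsymbol\mu\in\calM$. If $q'<D$, then $\boldsymbol\mu$ is supported in $[0,1]^{dT}$.

\textbf{Step 2:} We generate a sample from $\boldsymbol\mu$ as follows. Independently for each $g$, let $(Z_{g,i})_{i\ge1}$ be i.i.d.\ with law $\Gamma_g$ given $\Gamma_g$. Draw $N$ histories uniformly from $G$, independently of everything else. The $i$-th path with history $g$ receives the last value $Z_{g,i}$.

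Using one more independent uniform variable, draw $(\Gamma_g')_{g\in G}$ from the conditional law of $(\Gamma_g)_{g\in G}$ given the sample. Let $\boldsymbol\mu'$ be the corresponding law on $\R^{dT}$. Then $(\boldsymbol\mu,\eta_N)$ and $(\boldsymbol\mu',\eta_N)$ have the same distribution.

Fix $g$. Let $U$ consist of the histories, the variables attached to all other points of $G$, and the additional uniform variable. It is independent of $(\Gamma_g,(Z_{g,i})_i)$. The event that at most $n$ histories equal $g$ is determined by $U$, and it has probability at least $1/2$ by \eqref{eq:choice} and Markov's inequality. On this event, $\Gamma_g'$ is a function of $Z_{g,1},\dots,Z_{g,n}$ and $U$. Lemma~\ref{lem:prior}(ii), applied conditionally on the event, gives $\E\WD(\Gamma_g,\Gamma_g')\ge c_1\rho(n)$ for a constant $c_1>0$.

The average $\Sigma=m^{-k}\sum_g\WD(\Gamma_g,\Gamma_g')$ therefore has mean at least $c_1\rho(n)$, and $\Sigma\le2B\rho(n)$ a.s. It follows that $\P[\Sigma\ge c_1\rho(n)/2]\ge c_1/(4B)$. By Lemma~\ref{lem:reverse},
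\[
\frac{\Sigma}{1+L}\le\AWD(\boldsymbol\mu,\boldsymbol\mu')\le\AWD(\boldsymbol\mu,\eta_N)+\AWD(\boldsymbol\mu',\eta_N).
\]
The last two terms have the same law. By \eqref{eq:choice}, there are $c>0$ and $\delta_0\in(0,\frac1{16})$ with
\begin{equation}\label{eq:constprob}
\sup_{\mu\in\calM}\P[\AWD(\mu,\eta_N)\ge cr_N]\ge\P[\AWD(\boldsymbol\mu,\eta_N)\ge cr_N]\ge2\delta_0.
\end{equation}
This proves the claims in (i) on the expected error.

\textbf{Step 3:} Let $\delta\in[e^{-N},\delta_0]$ and $u=\log(1/\delta)/N\in(0,1]$. For $i=0,1$, let $\mu^{[i]}$ be the law with $X_{1:T-1}=0$ and $X_T\sim(1-p_i)\delta_0+p_i\delta_{z\mathbf e}$, where
\[
(p_0,p_1,z)=\begin{cases}(\frac12+\frac{\sqrt u}4,\ \frac12,\ 1),&q\ge2,\\[2pt] (0,\ \frac u4,\ u^{-1/q}),&q<2.\end{cases}
\]
Both laws have constant kernels and $q$-th moment at most $1$. They satisfy $\AWD(\mu^{[0]},\mu^{[1]})\ge u^{1/\beta}/4$, and the relative entropy of $\mu^{[0]}$ with respect to $\mu^{[1]}$ is at most $u/2$.

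The Bretagnolle--Huber inequality \cite[Section 2.4]{Tsy09} states that $P(E)+Q(E^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ for all laws $P,Q$ and events $E$. We apply it to the two laws of the sample and $E=\{\AWD(\mu^{[0]},\eta_N)\ge u^{1/\beta}/8\}$. Under one of the two laws, the error is at least $u^{1/\beta}/8$ with probability at least $\frac14e^{-Nu/2}=\sqrt\delta/4>\delta$. Together with \eqref{eq:constprob}, this completes (i).

\textbf{Step 4:} We prove (ii), for the given $M$. Let $K=N^{1/(q(k+1))}$, so that the claimed bound is $cK^{1-q}$. For $\mu=\delta_0$ the error is at least $1/(2m)$, so we may assume $m\ge K^{q-1}$.

Let $U_1,\dots,U_T$ be uniform on $[1,2]^d$ and let $\chi$ be Bernoulli with parameter $c_0K^{-q}$, all independent. Let $\mu$ be the law of
\[
X_1=K\chi U_1,\qquad X_t=\frac{L}{2\sqrt d}|X_1|U_t,\quad t=2,\dots,T.
\]
Its kernels are $L$-Lipschitz and $M_q(\mu)\le Cc_0$. Given $\chi=1$, the history $X_{1:T-1}$ has a density bounded by $CK^{-k}$. So each cell of the grid in $\R^k$ that does not contain the origin has probability at most $Cc_0K^{-q}(Km)^{-k}\le Cc_0/N$. We fix $c_0$ so small that $\mu\in\calM$ and this probability is at most $1/(2N)$.

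A sampled path with $\chi=1$ is then the only one in its cell with conditional probability at least $1/2$. In that case, the kernel of $\hat\mu^N_m$ at the midpoint $g$ of the cell is a Dirac mass. On the other hand, $|g_1|\ge K/2$, so $\mu_g$ is uniform on a cube of side at least $cK$. The two kernels are thus at distance at least $cK$, and Lemma~\ref{lem:reverse} gives $\E\AWD(\mu,\hat\mu^N_m)\ge cK^{1-q}$.

Finally, $q'(k+1)>k+q'$ always holds, and $q'(k+1)>k+D$ is equivalent to $q<q_*$. So $q'(k+1)>k+s$ when $q<q_*$.
\end{proof}

\section{Almost sure convergence}\label{sec:as}

It remains to prove Theorem~\ref{thm:as}. Its condition is the familiar one for partitioning estimators in regression; see \cite{DMP23} for universal consistency of conditional laws under $\WD$. Here $\varphi$, $\nu$ and $b$ vary with $N$.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
In the first two steps we assume $m_N\to\infty$ and $m_N^k/N\to0$, and we fix $\mu\in\calP_1(\R^{dT})$. By Lemma~\ref{lem:grid}, $b\to0$.

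\textbf{Step 1:} We show that $S_N\to0$ a.s. For $K\in\N$, let $S_N^K$ be defined as $S_N$, but for the paths $X^{(n)}\one_{\{\|X^{(n)}\|\le K\}}$ and their law. Put $F_K(x)=(1+\|x\|)\one_{\{\|x\|>K\}}$. By \eqref{eq:envelope},
\begin{equation}\label{eq:trunc}
S_N\le S_N^K+\frac CN\sum_{n=1}^NF_K(X^{(n)})+C\mu(F_K),
\end{equation}
where $C$ depends only on $d$ and $T$. By Lemma~\ref{lem:wass} with $q=2$, we may use Lemma~\ref{lem:cells} with $p=2$, $a=d+2$ and $w=C$. The truncated law charges at most $C_Km_N^k$ points of $\Lambda^t$, and $u_g\le C_K$ at these points. By H\"older's inequality,
\[
\E S_N^K\le C_K(m_N^k/N)^{1/(d+2)}\to0.
\]
For the truncated paths, $\xi$ is bounded uniformly in $N$. So Lemma~\ref{lem:mart}(ii), with small $\theta$, shows that $\P[S_N^K-\E S_N^K\ge x]$ decays exponentially in $N$ for each $x>0$. By the Borel--Cantelli lemma, $S_N^K\to0$ a.s. The law of large numbers and \eqref{eq:trunc} now give $\limsup_NS_N\le2C\mu(F_K)$ a.s., and we let $K\to\infty$.

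\textbf{Step 2:} Fix $t<T$. We claim that $\epsilon_\sigma$ in Lemma~\ref{lem:helper} can be made arbitrarily small with a Lipschitz map $\sigma$. The space $\calP_1(\R^d)$ is separable and $\int M_1(\mu_x)\,\mu_{1:t}(dx)<\infty$. So $x\mapsto\mu_x$ can be approximated in mean by maps with finitely many values. By inner regularity, we may take such a map to equal $\lambda_i$ on finitely many disjoint compact sets $E_i$, and $\delta_0$ elsewhere. For small $h>0$,
\[
\sigma_x=\delta_0+\sum_i\big(1-\operatorname{dist}(x,E_i)/h\big)_+(\lambda_i-\delta_0)
\]
is a Lipschitz map into $\calP_1(\R^d)$, and it converges in mean to the previous map as $h\to0$. This proves the claim.

If $A_t\to0$ a.s., then Lemma~\ref{lem:helper}(i) and Step 1 give $\limsup_NA_{t+1}\le2\epsilon_\sigma$ a.s.\ for each Lipschitz $\sigma$. Hence $A_{t+1}\to0$ a.s. By induction, $\AWD(\mu,\bar\mu^N)=A_T\to0$ a.s.

\textbf{Step 3:} For the converse, let $\mu$ be uniform on $[0,1]^{dT}$. If $m_N\not\to\infty$, then along a subsequence $\bar\mu^N$ is supported on a fixed finite set, so it does not converge to $\mu$.

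If $m_N^k\ge cN$ along a subsequence, then along it $\nu(g)\le Cm_N^{-k}\le C/N$ for all $g\in\Lambda^{T-1}$. For the companded grid this follows from \eqref{eq:round}. Each sampled path is thus the only one with its rounded history with probability at least $(1-C/N)^{N-1}\ge c$, for large $N$. At such a history the kernel of $\bar\mu^N$ is a Dirac mass, whose distance from the uniform law on $[0,1]^d$ is at least $1/4$. By Lemma~\ref{lem:reverse}, $\E\AWD(\mu,\bar\mu^N)\not\to0$. Since $\AWD(\mu,\bar\mu^N)$ is bounded, it cannot converge to zero almost surely.
\end{proof}

\end{document}
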